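\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\hh}{\mathcal{H}}

\begin{document}

\title[Strong chromatic index of bipartite graphs]{Strong chromatic index of bipartite graphs:\\ a nearly linear error term and an exact bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The strong chromatic index $\chi_s'(G)$ is the least number of induced matchings that partition the edges of a graph $G$. Let $G$ be bipartite, with maximum degrees $\Delta_A\ge\Delta_B$ on its two partite sets. Brualdi and Quinn Massey conjectured that $\chi'_s(G)\le\Delta_A\Delta_B$, and Luo, Yu, and Zhou recently proved this up to an additive error of $O(\Delta_B\Delta_A^{3/4}\sqrt{\ln\Delta_A})$. We reduce the error to $O(\Delta_B\ln^2\Delta_A)$. We also prove the conjecture exactly whenever $\Delta_A\ge \Delta_B^{1000\Delta_B^2}$.
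\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, and $[m]$ for $\{1,\dots,m\}$. For a bipartite graph $G$ with partite sets $A$ and $B$, the largest degrees occurring in $A$ and in $B$ are denoted by $\Delta_A$ and $\Delta_B$. Two distinct edges \emph{conflict} if they have a common end or some edge joins them. Thus distinct edges $ab$ and $a'b'$, with $a,a'\in A$ and $b,b'\in B$, conflict exactly when $a\in N(b')$ or $a'\in N(b)$.

A \emph{strong edge-coloring} gives different colors to conflicting edges, and the \emph{strong chromatic index} $\chi'_s(G)$ is the fewest colors that such a coloring can use. For graphs of maximum degree $\Delta$, Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{EN} conjectured the bound $\frac54\Delta^2$. For large $\Delta$, Molloy and Reed~\cite{MR} obtained $1.998\Delta^2$. Later bounds include $1.772\Delta^2$ by Hurley, de Joannis de Verclos, and Kang~\cite{HJK}, $1.73\Delta^2$ by Davey, Hurley, de Joannis de Verclos, Kang, and Volec~\cite{DHJKV}, and $1.3332\Delta^2$ by Wang~\cite{W}.

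For bipartite graphs, Faudree, Gy\'arf\'as, Schelp, and Tuza~\cite{FGST} conjectured the bound $\Delta^2$, which Steger and Yu~\cite{SY} confirmed for $\Delta=3$. The following refinement from~\cite{BQ} holds with equality for complete bipartite graphs.

\begin{conjecture}[Brualdi--Quinn Massey]\label{conj}
Every bipartite graph $G$ with partite sets $A$ and $B$ satisfies $\chi'_s(G)\le\Delta_A\Delta_B$.
\end{conjecture}

Conjecture~\ref{conj} is known when the smaller of the two degrees is $2$ (Nakprasit~\cite{N}) or $3$ (Huang, Yu, and Zhou~\cite{HYZ}, improving on Bensmail, Lagoutte, and Valicov~\cite{BLV}). Lu and Feng~\cite{LF} proved it for biregular graphs of density above $1/2$. When both degrees are large, Hao, Yang, and Yu~\cite{HYY} showed that $\chi'_s(G)\le1.676\,\Delta_A\Delta_B$, and the constant is $1.6633$ for fixed degree ratios~\cite{DHJKV}. Luo, Yu, and Zhou~\cite{LYZ} then proved the fractional version of the conjecture. They also proved, for large $\Delta_A\ge\Delta_B$, that
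\[
\chi'_s(G)\le\Delta_A\Delta_B+12\,\Delta_B\Delta_A^{3/4}\sqrt{\ln\Delta_A},
\]
which is the best general bound we know of. Adnan and Wang~\cite{AW} adapted their method to the Ore-degree, with an error of the same shape.

Our first result replaces the factor $\Delta_A^{3/4}$ in the error by a power of the logarithm.

\begin{theorem}\label{thm:error}
There is an absolute constant $C$ such that every bipartite graph $G$ with $\Delta_A\ge\Delta_B\ge1$ satisfies
\[
\chi'_s(G)\le\Delta_A\Delta_B+C\,\Delta_B\ln^2\Delta_A .
\]
\end{theorem}

For bipartite graphs of maximum degree $\Delta$ this gives $\Delta^2+O(\Delta\ln^2\Delta)$ in place of $\Delta^2+O(\Delta^{7/4}\sqrt{\ln\Delta})$. Our second result removes the error when one degree is much larger than the other.

\begin{theorem}\label{thm:exact}
If $G$ is bipartite and $\Delta_A\ge\Delta_B^{1000\Delta_B^2}$, then $\chi'_s(G)\le\Delta_A\Delta_B$.
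\end{theorem}

So for each value of $\Delta_B$, Conjecture~\ref{conj} holds for all but finitely many values of $\Delta_A$. To our knowledge this was open for every $\Delta_B\ge4$. Applying Theorem~\ref{thm:error} when Theorem~\ref{thm:exact} does not apply, we get an error that depends only on the smaller degree.

\begin{corollary}
Every bipartite graph $G$ with $\Delta_A\ge\Delta_B\ge1$ satisfies $\chi'_s(G)\le\Delta_A\Delta_B+O(\Delta_B^5\ln^2\Delta_B)$.
\end{corollary}

We do not prove Conjecture~\ref{conj} in full. In particular, the exact bound for $\Delta_A=\Delta_B$ remains open, even for large degrees. We have not optimized constants.

From now on we write $\Delta=\Delta_A$ and $r=\Delta_B$. If $r=1$ then $G$ is a star forest and both theorems are immediate, so we assume $2\le r\le\Delta$. As in~\cite{HYY}, we may also assume that $G$ is \emph{biregular}: all degrees in $A$ equal $\Delta$ and all degrees in $B$ equal $r$. To see this, take $r\Delta$ disjoint copies of $G$. For $a\in A$, split its copies into groups of size $r$ and join each group completely to $\Delta-|N(a)|$ new vertices. Treat $B$ symmetrically. A strong edge-coloring of the resulting biregular graph restricts to one of $G$.

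Both proofs start from an observation of Luo, Yu, and Zhou~\cite{LYZ}: if one partite set is ordered and each vertex of the other keeps only the edge to its first neighbor, then the kept edges can be colored greedily without loss. They distribute the edges among many random orders, and their error comes from two kinds of fluctuation. Some edges are kept in too few orders, and some orders are overloaded at a vertex. We remove the first loss completely by showing that, with constant probability, a vertex may keep the edge to its \emph{second} neighbor at no cost. This allows an exact balancing by Hall's theorem. We reduce the second loss by the rounding method of Beck and Fiala~\cite{BF}. For Theorem~\ref{thm:exact} we use exactly $\Delta$ layers of $r$ colors, with every vertex of $A$ sending one edge to each layer, as in~\cite{HYZ}. We obtain the assignment of edges to layers from perfect matchings, after grouping the sets $N(b)$ into sunflowers in the sense of Erd\H{o}s and Rado~\cite{ER}.

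Section~\ref{sec:tools} contains a balancing lemma and a rounding lemma, and Section~\ref{sec:error} proves Theorem~\ref{thm:error}. The sunflowers are constructed in Section~\ref{sec:sun} and used in Section~\ref{sec:exact} to prove Theorem~\ref{thm:exact}.

\section{Balancing and rounding}\label{sec:tools}

We use the Chernoff bounds in the following form (see~\cite[Chapter 2]{JLR}). If $X$ is a sum of independent indicator variables with mean $\mu>0$, and $y\ge0$, then
\[
\PP(X\le\mu-y)\le\exp\Big(-\frac{y^2}{2\mu}\Big),\qquad
\PP(X\ge\mu+y)\le\exp\Big(-\frac{y^2}{2(\mu+y/3)}\Big).
\]
We also use the Local Lemma (see~\cite[Chapter 5]{AS}). Suppose that each of finitely many events has probability at most $\rho$ and is mutually independent of all but at most $D$ of the others. If $e\rho(D+1)\le1$, then with positive probability none of them occurs.

The first lemma says that an occasional second choice is enough to balance a random allocation exactly. The set $J$ is needed only in Section~\ref{sec:exact}.

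\begin{lemma}\label{lem:balance}
Let $0<\gamma\le1$, let $m,n,s$ be positive integers, and let $J\subseteq[m]$ satisfy $0\le m-sn\le|J|\le\gamma sn/8$. Let $V$ be a set of size $n$, and let $(v_i,O_i)$, $i\in[m]$, be independent random pairs with $v_i\in O_i\subseteq V$. Suppose that each $v_i$ is uniform on $V$ and that
\[
\PP(v_i=v\text{ and }v'\in O_i)\ge\gamma/n^2\qquad\text{for all distinct }v,v'\in V.
\]
Then the following holds with probability at least $1-4n\exp(-\gamma^2s/40)$. For every $J'\subseteq J$ with $|J'|=m-sn$, there is a map $f:[m]\setminus J'\to V$ such that $f(i)\in O_i$ for all $i$ and every element of $V$ has exactly $s$ preimages.
\end{lemma}

\begin{proof}
By Hall's theorem it suffices that, for every $T\subseteq V$, at least $s|T|$ indices $i\notin J'$ have $O_i\cap T\ne\emptyset$. This is clear for $T=\emptyset$ and $T=V$. For any other $T$, put $\tau=|T|/n$. The hypotheses give
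\[
\PP(O_i\cap T\neq\emptyset)\ge\tau+\gamma\tau(1-\tau).
\]

Suppose first that $\tau\le1/2$. The expected number of $i\notin J$ with $O_i\cap T\ne\emptyset$ is at least
\[
sn(1-\gamma/8)\,\tau(1+\gamma/2)\ge(1+\gamma/4)s|T|.
\]
So this number is below $s|T|$ with probability at most $\exp(-\gamma^2s|T|/40)$.

Now suppose that $\tau>1/2$, and let $S=V\setminus T$. It is enough that at most $s|S|$ indices $i\in[m]$ have $O_i\subseteq S$. The expected number of such indices is at most
\[
sn(1+\gamma/8)(1-\tau)(1-\gamma/2)\le(1-\gamma/4)s|S|.
\]
So it exceeds $s|S|$ with probability at most $\exp(-\gamma^2s|S|/40)$.

Put $x=n\exp(-\gamma^2s/40)$. We may assume $x\le1/2$, and then the total failure probability is at most $2\sum_{j\ge1}x^j\le4x$.
\end{proof}

The second lemma is a standard variant of the Beck--Fiala theorem~\cite{BF} (compare~\cite{KLRTVV}). We include its proof.

\begin{lemma}\label{lem:round}
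Let a finite set $\Omega$ be partitioned into parts of size $s$, and let $t>0$. Let $\mathcal S$ be an indexed family of subsets of $\Omega$ such that each element lies in at most $t$ of them. Then some $Z\subseteq\Omega$ contains exactly one element of each part and satisfies $\big||Z\cap S|-|S|/s\big|\le2t$ for every $S\in\mathcal S$.
\end{lemma}

\begin{proof}
Give each element weight $1/s$. We change the weights so that every part keeps total weight $1$. An element is \emph{floating} while its weight lies strictly between $0$ and $1$.

Suppose that $n\ge1$ elements are floating. A part with a floating element has at least two, so there are at most $n/2$ such parts. Fewer than $n/2$ members of $\mathcal S$ have more than $2t$ floating elements. Hence some nonzero vector supported on the floating elements sums to zero on all these parts and members. Move the weights along this vector until another element stops floating, and repeat.

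At the end, let $Z$ consist of the elements of weight $1$. The weight of $S\in\mathcal S$ is constant while $S$ has more than $2t$ floating elements, and it changes by at most $2t$ afterwards.
\end{proof}

\section{Proof of Theorem~\ref{thm:error}}\label{sec:error}

Greedy coloring gives $\chi'_s(G)\le2r\Delta$. By enlarging $C$, we may therefore assume that $\Delta$ exceeds any given absolute constant. Put
\[
L=20\ln\Delta,\qquad s=\lceil10^7\ln\Delta\rceil,\qquad m=rs .
\]
A \emph{labeling} is an injective map $\lambda:A\to[0,1]$. With respect to a labeling, we make the following definitions.
\begin{itemize}
\item A vertex $a\in A$ is \emph{early} if $\lambda(a)\le1/(4r)$, and \emph{active} if $\lambda(a)\le L/r$. Early vertices are active.
\item $M$ is the set of vertices in $B$ with at least two early neighbors.
\item For $b\in B$, the neighbor of $b$ with the smallest label is $v(b)$.
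\item If $b\in B$ has exactly two early neighbors $a,a'$, and
\begin{equation}\label{eq:pair}
\big|\big(N(a)\cup N(a')\big)\cap M\big|\le\Delta,
\end{equation}
then $O(b)=\{a,a'\}$. Otherwise $O(b)=\{v(b)\}$.
\end{itemize}
In both cases $v(b)\in O(b)$. The next lemma extends the column lemma of~\cite{LYZ}, which treats the choice $o(b)=v(b)$.

\begin{lemma}\label{lem:greedy}
Fix a labeling, choose $o(b)\in O(b)$ for every $b\in B$, and put $M_a=\{b\in M:o(b)=a\}$. Let $Z\subseteq B$, and let $q$ be an integer such that every $b\in Z$ satisfies
\begin{enumerate}
\item[(i)] $|Z\cap N(o(b))|\le q$, and
\item[(ii)] $\big|Z\cap\big((N(o(b))\cap M)\cup M_{v(b)}\big)\big|\le q$ if $o(b)\ne v(b)$.
\end{enumerate}
Then the edges $o(b)b$, $b\in Z$, can be colored with $q$ colors so that conflicting edges get different colors.
\end{lemma}

\begin{proof}
We identify $b\in Z$ with the edge $o(b)b$ and color greedily in three stages. The first stage takes the $b\in Z\cap M$ with $o(b)=v(b)$, in nondecreasing order of $\lambda(o(b))$. The second takes the rest of $Z\cap M$, in any order. The third takes $Z\setminus M$, again in nondecreasing order of $\lambda(o(b))$. Note that $o(b)$ is early for every $b\in M$.

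Consider $b$ and a previously colored $b'$ in conflict with it. Then $b'\in N(o(b))$ or $o(b')\in N(b)$.

Suppose that $b$ belongs to the first or third stage, so that $o(b)=v(b)$. We claim that $o(b')\in N(b)$ forces $o(b')=o(b)$. If $b'$ belongs to the same stage as $b$, this holds because $\lambda(o(b'))\le\lambda(v(b))$. Otherwise $b\notin M$ and $o(b')$ is early. Then $o(b')$ is the only early neighbor of $b$, and so it equals $v(b)$. This proves the claim. Hence $b'\in N(o(b))$ in every case, and by (i) at most $q-1$ colors are forbidden.

Suppose that $b$ belongs to the second stage. Then $b'\in M$, so $o(b')$ is early. The only early neighbors of $b$ are $v(b)$ and $o(b)$. Hence $b'$ lies in $(N(o(b))\cap M)\cup M_{v(b)}$. This set also contains $b$, so by (ii) at most $q-1$ colors are forbidden.
\end{proof}

We next show that the second choice is available often enough.

\begin{lemma}\label{lem:second}
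Let the labels be independent and uniform on $[0,1]$. For $b\in B$ and distinct $a,a'\in N(b)$,
\[
\PP\big(v(b)=a\text{ and }a'\in O(b)\big)\ge\frac1{100r^2}.
\]
\end{lemma}

\begin{proof}
Consider the event that $a$ and $a'$ are the only early neighbors of $b$ and $\lambda(a)<\lambda(a')$. Its probability is
\[
\frac12\cdot\frac1{16r^2}\Big(1-\frac1{4r}\Big)^{r-2}\ge\frac3{128r^2}.
\]
Condition on this event, and let $c=|N(a)\cap N(a')|$. Exactly $2(\Delta-c)$ vertices are adjacent to precisely one of $a,a'$. Such a vertex lies in $M$ only if it has an early neighbor outside $N(b)$, which has probability at most $1/4$. By Markov's inequality, with probability at least $1/2$, at most $\Delta-c$ of these vertices lie in $M$. In that case \eqref{eq:pair} holds. Since $3/256>1/100$, the lemma follows.
\end{proof}

When there are several labelings $\lambda_i$, we write $M_i$, $v_i(b)$, and $O_i(b)$ for the associated objects.

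\begin{lemma}\label{lem:labelings}
There are labelings $\lambda_1,\dots,\lambda_m$ and choices $o_i(b)\in O_i(b)$, for $i\in[m]$ and $b\in B$, with the following properties.
\begin{enumerate}
\item[(a)] For each edge $ab$ with $a\in A$, exactly $s$ indices $i$ have $o_i(b)=a$.
\item[(b)] In each labeling, every $b\in B$ has at least one and at most $4L$ active neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all labels independently and uniformly, and fix $b\in B$. By Lemma~\ref{lem:second}, we can apply Lemma~\ref{lem:balance} with $V=N(b)$, $J=\emptyset$, and $\gamma=1/100$. So choices $o_i(b)$ as in (a) exist with probability at least $1-4r\Delta^{-25}$.

In one labeling, $b$ has no active neighbor with probability at most $e^{-L}=\Delta^{-20}$. The expected number of its active neighbors is at most $L$, so it has more than $4L$ with probability at most $e^{-L}$. As $m\le\Delta^2$, the probability that (a) or (b) cannot be met at $b$ is at most $\Delta^{-17}$.

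This bad event depends only on labels within distance $3$ of $b$. It is therefore mutually independent of all but at most $4\Delta^6$ of the other bad events, and the Local Lemma applies.
\end{proof}

We can now prove Theorem~\ref{thm:error}. Take labelings and choices from Lemma~\ref{lem:labelings}, and put $M_{i,a}=\{b\in M_i:o_i(b)=a\}$. By (b), every vertex of $O_i(b)$ is active in $\lambda_i$.

Let $\Omega=[m]\times B$. By (a), the sets $\{(i,b):o_i(b)=a\}$, one for each edge $ab$, partition $\Omega$ into parts of size $s$. For every $i$, let $\mathcal S$ contain $\{i\}\times S$ for each of the following sets $S$:
\[
N(a),\qquad N(a)\cap M_i,\qquad M_{i,a}\cap N(a').
\]
Here $a$ and $a'$ range over the vertices active in $\lambda_i$, and $a=a'$ is allowed, so the sets $M_{i,a}$ are included. By (b), an element $(i,b)$ lies in at most $4L$ sets of each kind; for the third kind, note that $a=o_i(b)$ is determined. Apply Lemma~\ref{lem:round} with $t=12L$ to obtain $Z$, and let $Z_i=\{b:(i,b)\in Z\}$. The sets $E_i=\{o_i(b)b:b\in Z_i\}$, $i\in[m]$, partition $E(G)$.

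We verify the conditions of Lemma~\ref{lem:greedy} for $Z_i$ and $q=\lfloor\Delta/s+72L\rfloor$. Condition (i) holds because $|Z_i\cap N(a)|\le\Delta/s+24L$ for every active $a$. For (ii), let $a=v_i(b)$ and $a'=o_i(b)\ne a$, and put $W=(N(a')\cap M_i)\cup M_{i,a}$. Then $W\subseteq(N(a)\cup N(a'))\cap M_i$, so $|W|\le\Delta$ by \eqref{eq:pair}. By inclusion--exclusion,
\[
|Z_i\cap W|=|Z_i\cap N(a')\cap M_i|+|Z_i\cap M_{i,a}|-|Z_i\cap M_{i,a}\cap N(a')|\le\frac{|W|}s+3\cdot24L ,
\]
and (ii) follows. Coloring each $E_i$ with its own $q$ colors, we obtain
\[
\chi'_s(G)\le mq\le r\Delta+72Lrs=r\Delta+O(r\ln^2\Delta).
\]
This proves Theorem~\ref{thm:error}.\qed

\section{Sunflowers in biregular bipartite graphs}\label{sec:sun}

For the rest of the paper, assume $\Delta\ge r^{1000r^2}$, and put
\[
k=\big\lfloor\Delta^{1/(18r)}\big\rfloor,\qquad p=k^6,\qquad n=\Delta/p,\qquad\beta=r^{-6r},\qquad\alpha=\frac{\beta}{16r^2}.
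\]
The number $n$ need not be an integer. All numerical estimates below follow from
\begin{equation}\label{eq:par}
k\ge r^{55r}\ge2^{110},\qquad\alpha\ge r^{-9r}\ge k^{-1/6},\qquad p^{3r}\le\Delta,\qquad\ln\Delta\le18r\ln(2k)\le k^{1/4}.
\end{equation}

Suppose that a partition $\Pi_b$ of $N(b)$ has been chosen for every $b\in B$. We use the following terms.
\begin{itemize}
\item A \emph{piece} is a pair $(b,h)$ with $h\in\Pi_b$. Its \emph{kernel} is $h$, and its \emph{petal} is $N(b)\setminus h$, which may be empty.
\item A \emph{bundle} is a set of $p$ pieces with a common kernel and pairwise disjoint petals.
\item A piece or a bundle \emph{contains} a vertex if its kernel does. It \emph{meets} a set, or another bundle, if its kernel meets that set or the other kernel.
\end{itemize}
The pieces containing $a\in A$ correspond bijectively to the $\Delta$ edges at $a$. The next lemma places almost all pieces into bundles.

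\begin{lemma}\label{lem:bundles}
There are partitions $\Pi_b$ and a family $\ff$ of bundles, no two sharing a piece, with the following properties. Call a piece \emph{loose} if it belongs to no bundle of $\ff$.
\begin{enumerate}
\item[(a)] Each $a\in A$ is contained in at most $2n$ loose pieces. Consequently the number $n_a$ of bundles of $\ff$ containing $a$ satisfies $(1-2/p)n\le n_a\le n$.
\item[(b)] For every piece $(b,h)$, each vertex of its petal is contained in at least $n/2$ bundles of $\ff$ that do not meet $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call two distinct vertices of $A$ \emph{close} if they have more than $\Delta/(4r)$ common neighbors. Each vertex is close to fewer than $4r^2$ others. Call a nonempty set of at most $r$ vertices \emph{linked} if it induces a connected subgraph of the graph of close pairs. Building a linked set one vertex at a time shows that each vertex lies in at most $\sum_{j<r}(4r^3)^j$ linked sets.

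For nonempty $h\subseteq A$, let $\deg(h)=|\{b\in B:h\subseteq N(b)\}|$, and define
\[
w(h)=\frac{\deg(h)}{\Delta}+\begin{cases}1&\text{if $h$ is linked,}\\0&\text{otherwise.}\end{cases}
\]
For every $a\in A$,
\begin{equation}\label{eq:w}
\sum_{h\ni a}w(h)\le2^{r-1}+2(4r^3)^{r-1}\le R:=r^{5r}.
\end{equation}

Let $K=p^3$. Among the partitions of $N(b)$ that separate no close pair, choose $\Pi_b$ to maximize $\prod_{h\in\Pi_b}(w(h)/K)$. Merging two parts cannot increase this product, so
\begin{equation}\label{eq:merge}
w(h\cup h')\le w(h)w(h')/K\qquad\text{for distinct }h,h'\in\Pi_b.
\end{equation}
The partition of $N(b)$ into its maximal linked subsets separates no close pair and has product at least $K^{-r}$. Therefore
\begin{equation}\label{eq:whole}
w(N(b))\ge K^{1-r}\qquad\text{if }\Pi_b=\{N(b)\}.
\end{equation}
Let $\ff$ be a maximal family of bundles, no two sharing a piece. To prove (a), fix $a\in A$ and count the loose pieces $(b,h)$ with $a\in h$.

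First let $|h|<r$. Choose a maximal collection of loose pieces with kernel $h$ and pairwise disjoint petals, and let $W_h$ be the union of these petals. The collection has fewer than $p$ members, so $|W_h|\le rp$. The petal of every loose piece $(b,h)$ contains some $z\in W_h$, and $z$ lies in some $h'\in\Pi_b$ other than $h$. By \eqref{eq:merge}, a given pair $h,h'$ arises from at most $\deg(h\cup h')\le\Delta w(h)w(h')/K$ vertices $b$. By \eqref{eq:w}, the number of loose pieces of this kind is at most
\[
\frac{\Delta}{K}\sum_{h\ni a}w(h)\sum_{z\in W_h}\sum_{h'\ni z}w(h')\le\frac{\Delta\, rpR^2}{K}\le n .
\]

Now let $|h|=r$. The petals are empty, so fewer than $p$ loose pieces have kernel $h$. By \eqref{eq:w} and \eqref{eq:whole}, at most $RK^{r-1}$ such kernels contain $a$. This gives at most $pRK^{r-1}\le p^{3r-1}\le n$ further loose pieces, and (a) follows.

For (b), let $z\in N(b)\setminus h$. No vertex of $h$ is close to $z$, so at most $\Delta/4$ neighbors of $z$ have a neighbor in $h$. Each bundle that contains $z$ and meets $h$ accounts for $p$ of these neighbors, and different bundles account for different ones. So there are at most $n/4$ such bundles, and $n_z-n/4\ge n/2$.
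\end{proof}

We also need a lemma on random subfamilies. Let $\hh$ be an indexed family of subsets of $A$, some of whose members are declared \emph{early}. A set $P\subseteq A$ is \emph{sealed} if
\begin{itemize}
\item every vertex of $P$ lies in an early member, and
\item no early member disjoint from $P$ intersects an early member that intersects $P$.
\end{itemize}

\begin{lemma}\label{lem:seal}
Let $\delta\ge1$, and let the members of $\hh$ have size at most $r$. Let $P,h\subseteq A$ be disjoint, with $|P|+|h|\le r$. Suppose that each vertex of $P$ lies in at least $\delta/2$ members disjoint from $h$. Suppose also that each vertex of $h$, and each vertex of a member intersecting $P$, lies in at most $2\delta$ members. Declare members early independently with probability $\varepsilon=1/(4r\delta)$. Then, with probability at least $\beta$, the set $P$ is sealed and no early member intersects $h$.
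\end{lemma}

\begin{proof}
Order $P$, and form a sequence $(F_1,\dots,F_\ell)$ of members as follows. As long as $P$ is not covered, append a member that is disjoint from $h$ and contains the first uncovered vertex of $P$. There are at most $r$ steps, each with at least $\delta/2$ choices. So the sum of $\varepsilon^\ell$ over all possible sequences is at least $(8r)^{-r}$.

For a given sequence, consider the event that $F_1,\dots,F_\ell$ are early and that no other member intersecting $h\cup F_1\cup\dots\cup F_\ell$ is early. This union has at most $r^2$ vertices, so the event has probability at least $\varepsilon^\ell(1-\varepsilon)^{2r^2\delta}\ge\varepsilon^\ell2^{-r}$. It implies the desired conclusion. It also identifies $F_1,\dots,F_\ell$ as the early members intersecting $P$, so an outcome belongs to at most $r!$ of these events. Hence the conclusion holds with probability at least $(16r)^{-r}/r!\ge(16r^2)^{-r}\ge\beta$.
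\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We construct maps $\varphi_1,\dots,\varphi_\Delta:A\to[r]$ and, for each $a\in A$, a bijection $\sigma_a:N(a)\to[\Delta]$, such that
\begin{equation}\label{eq:goal}
\varphi_{\sigma_a(b)}(a')\ne\varphi_{\sigma_a(b)}(a)\qquad\text{for every }b\in N(a)\text{ and every }a'\in N(b)\setminus\{a\}.
\end{equation}
This is enough. Give the edge $ab$ the color $(\sigma_a(b),\varphi_{\sigma_a(b)}(a))$, which is one of $r\Delta$ colors. If distinct edges $ab$ and $a'b'$ have the same color, then $a\ne a'$ because $\sigma_a$ is injective. By \eqref{eq:goal}, we have $a'\notin N(b)$ and $a\notin N(b')$, so the two edges do not conflict.

We call the indices $i\in[\Delta]$ \emph{layers}. Fix partitions and a family $\ff$ as in Lemma~\ref{lem:bundles}; from now on, all bundles are members of $\ff$. Assign to each loose piece $k$ \emph{candidate} layers, so that loose pieces with intersecting kernels have no candidate in common. This can be done greedily, since a kernel meets at most $2rn$ loose pieces and $2rnk\le\Delta$. Let $J_a$ be the set of all candidates of the loose pieces containing $a$. There are $\Delta-pn_a$ such pieces, so
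\begin{equation}\label{eq:J}
\Delta-pn_a\le|J_a|\le2nk=2\Delta/k^5 .
\end{equation}

For each layer $i$ and each bundle $F$, choose a uniform label $\lambda_i(F)\in[0,1]$ and a uniform ordering $\pi_i(F)$ of $[r]$, all independently. Almost surely the labels are distinct. The bundle $F$ is \emph{early} in layer $i$ if $\lambda_i(F)\le1/(4rn)$. Sealed sets in layer $i$ are defined with respect to the kernels of the early bundles.

To \emph{process} $F$ in layer $i$, go through the uncolored vertices of its kernel in a fixed order, and give each the first color in $\pi_i(F)$ that does not yet appear on the kernel. Such a color exists because the kernel has at most $r$ vertices. We build $\varphi_i$ in three stages and never change a color once it is assigned. In \emph{Stage 1} we process the early bundles in increasing order of label. The other two stages come later.

A petal $P$ is \emph{$j$-free} in layer $i$ if it is sealed and none of its vertices receives color $j$ in Stage 1. If $P$ is sealed, then all its vertices are colored in Stage 1, and their colors depend only on the labels and orderings of the early bundles meeting $P$. Since $|P|<r$, symmetry among the colors gives
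\begin{equation}\label{eq:sym}
\PP(P\text{ is $j$-free}\mid\text{all labels})\ge1/r\qquad\text{whenever $P$ is sealed.}
\end{equation}
For a set $Q$ of pieces from one bundle, call a layer \emph{poor for $Q$} if, for some color $j$, fewer than $\alpha|Q|$ pieces in $Q$ have a $j$-free petal.

\begin{lemma}\label{lem:poor}
If $Q$ consists of at least $\alpha p$ pieces from one bundle, then any given layer is poor for $Q$ with probability at most $e^{-2\sqrt k}$.
\end{lemma}

\begin{proof}
Call a bundle \emph{present} if its label in this layer is at most $k/n$; early bundles are present. The number of present bundles containing a given vertex is binomial, with mean between $(1-2/p)k$ and $k$. It lies outside $[k/2,2k]$ with probability at most $2e^{-k/10}$. At most $\Delta^5$ vertices of $A$ are within distance $4$ of a petal of $Q$. Condition on the set of present bundles, and assume that each of these vertices lies in between $k/2$ and $2k$ present bundles.

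Each present bundle is now early independently with probability $1/(4rk)$. By Lemma~\ref{lem:seal}, with $\delta=k$ and $h=\emptyset$, and by \eqref{eq:sym}, each petal of $Q$ is $j$-free with probability at least $\beta/r$.

Whether a petal $P$ is $j$-free depends only on the present bundles that meet $P$ or meet a present bundle meeting $P$. Two petals can depend on a common bundle only if they are joined by a chain of at most three present bundles. Such chains lead from $P$ to at most $r(2kr)^3\le k^4$ vertices, and the petals are pairwise disjoint. Hence from any $k^5$ pieces of $Q$ we can greedily select $k$ whose petals depend on pairwise disjoint sets of bundles. Since $|Q|\ge2k^5$, there are disjoint groups of $k$ such pieces that together cover at least half of $Q$.

Within a group the events of being $j$-free are independent. So a group has fewer than $\beta k/(2r)$ pieces with $j$-free petals with probability at most $e^{-\beta k/(8r)}\le e^{-\alpha k}$. If this happens for no group and no color, then for each $j$ at least $\beta|Q|/(4r)\ge\alpha|Q|$ petals are $j$-free. The total failure probability is at most $2\Delta^5e^{-k/10}+rp\,e^{-\alpha k}\le e^{-2\sqrt k}$.
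\end{proof}

For $a\in A$, let $v_i(a)$ be the bundle containing $a$ with the smallest label in layer $i$. Suppose that exactly two early bundles $F,F'$ contain $a$, and that no other early bundle meets $F$ or $F'$. Then we put $O_i(a)=\{F,F'\}$. In all other cases we put $O_i(a)=\{v_i(a)\}$.

\begin{lemma}\label{lem:outcome}
The labels and orderings can be chosen so that the following hold for every $a\in A$.
\begin{enumerate}
\item[(P1)] Every loose piece containing $a$ has a candidate layer in which its petal is sealed and no early bundle meets its kernel.
\item[(P2)] For every $J'\subseteq J_a$ with $|J'|=\Delta-pn_a$, each layer $i\notin J'$ can be assigned to a bundle in $O_i(a)$ so that every bundle containing $a$ receives exactly $p$ layers.
\item[(P3)] Let $F$ be a bundle containing $a$, and let $P$ be the petal of a piece of $F$. There are at least $\alpha p$ layers $i\notin J_a$ in which $F$ is the only early bundle meeting its kernel and $P$ is $\varphi_i(a)$-free.
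\item[(P4)] Let $F$ be a bundle containing $a$. No layer is poor for $F$. For every $Q\subseteq F$ with $|Q|\ge\alpha p$, fewer than $\alpha p$ layers are poor for $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound the probability of each way in which these properties can fail at $a$.

For (P1), apply Lemma~\ref{lem:seal} to the kernels of all bundles with $\delta=n$; its hypotheses hold by Lemma~\ref{lem:bundles}. Each candidate succeeds with probability at least $\beta$, independently of the others. So a given loose piece fails with probability at most $e^{-\beta k}\le e^{-\sqrt k}$.

For (P2), note that $v_i(a)$ is uniform on the $n_a$ bundles containing $a$. If $F$ and $F'$ are two of these, then at most $2rn$ bundles meet $F$ or $F'$. Hence
\[
\PP\big(v_i(a)=F\text{ and }F'\in O_i(a)\big)\ge\frac12\cdot\frac1{(4rn)^2}\cdot\frac12\ge\frac1{100r^2n_a^2}.
\]
By \eqref{eq:J}, we can apply Lemma~\ref{lem:balance} to these $n_a$ bundles with $m=\Delta$, $s=p$, $J=J_a$, and $\gamma=1/(100r^2)$. So (P2) fails with probability at most $4n_a\exp(-\gamma^2p/40)\le e^{-\sqrt k}$.

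For (P3), let $h$ be the kernel of $F$, and fix a layer. Apply Lemma~\ref{lem:seal} to the bundles other than $F$, with $\delta=n$. With probability at least $\beta$, the petal $P$ is sealed with respect to these bundles and no early one among them meets $h$. Independently, $F$ is early with probability $1/(4rn)$. If both events occur, then $P$ is sealed with respect to all bundles. Moreover, $\varphi_i(a)$ is then assigned in Stage 1 and determined by $\pi_i(F)$, so it is uniform and independent of the colors on $P$. Thus the layer has the required property with probability at least $\beta/(4r^2n)=4\alpha/n$. At least $\Delta/2$ layers lie outside $J_a$, so the expected number of suitable layers is at least $2\alpha p$. It falls below $\alpha p$ with probability at most $e^{-\alpha p/4}\le e^{-\sqrt k}$.

For (P4), use Lemma~\ref{lem:poor} and the independence of the layers. A given bundle fails with probability at most
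\[
\Delta e^{-2\sqrt k}+2^p\big(\Delta e^{-2\sqrt k}\big)^{\lceil\alpha p\rceil}\le2e^{-\sqrt k}.
\]

Summing over the pieces and bundles containing $a$, we find that (P1)--(P4) fail at $a$ with probability at most $5\Delta e^{-\sqrt k}\le\Delta^{-20}$. This event depends only on bundles that contain a vertex within distance $4$ of $a$. It is therefore mutually independent of the corresponding events at vertices more than distance $10$ from $a$. At most $6\Delta^{10}$ vertices of $A$ are within that distance, so the Local Lemma applies.
\end{proof}

We can now prove Theorem~\ref{thm:exact}. Fix an outcome as in Lemma~\ref{lem:outcome}. For each loose piece, select one candidate layer as in (P1), and say that the piece is \emph{planted} in that layer.

In \emph{Stage 2} of layer $i$, we treat each piece $(b,h)$ planted in this layer. These pieces have disjoint kernels, which are still uncolored, and their petals were colored in Stage 1. We give the vertices of $h$ distinct colors that do not appear on $N(b)\setminus h$; this is possible because $|N(b)|=r$. In \emph{Stage 3}, we process the remaining bundles in increasing order of label. Every vertex lies in a bundle, so this completes $\varphi_i$.

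Fix $a\in A$. It remains to define $\sigma_a$. If the piece $(b,h)$ containing $a$ is loose, let $\sigma_a(b)$ be the layer in which it is planted. Then \eqref{eq:goal} holds for this $b$ by Stage 2. The layers used in this way are distinct, and they form a set $J'\subseteq J_a$ of size $\Delta-pn_a$.

We claim that
\begin{equation}\label{eq:kernel}
\text{if $i\notin J'$ and $F\in O_i(a)$, then $a$ is the only vertex of color $\varphi_i(a)$ in the kernel of $F$.}
\end{equation}
Since $i\notin J'$, the vertex $a$ is still uncolored when $v_i(a)$ is processed, which gives the claim for $F=v_i(a)$. Suppose that $F\ne v_i(a)$. By the definition of $O_i(a)$, the vertices of its kernel that are colored before $F$ is processed all lie in the kernel of $v_i(a)$. They include $a$, and the others have colors different from $\varphi_i(a)$. The vertices colored when $F$ is processed also avoid $\varphi_i(a)$. This proves \eqref{eq:kernel}.

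By (P2), the layers outside $J'$ can be partitioned into sets $I_F$ of size $p$, one for each bundle $F$ containing $a$, with $F\in O_i(a)$ for all $i\in I_F$. Let $\Gamma_F$ be the bipartite graph between $F$ and $I_F$ in which a piece is adjacent to a layer $i$ when its petal is $\varphi_i(a)$-free in layer $i$.

Every layer has degree at least $\alpha p$ in $\Gamma_F$, by the first part of (P4). Every piece also has degree at least $\alpha p$. Indeed, each layer $i$ counted in (P3) lies outside $J'$ and has $O_i(a)=\{F\}$, so it belongs to $I_F$.

Suppose that $\Gamma_F$ has no perfect matching. By Hall's theorem, there are sets $Q\subseteq F$ and $I\subseteq I_F$ with $|Q|+|I|>p$ and no edge between them. Both are nonempty, so the degree bounds give $|Q|,|I|\le p-\alpha p$. Hence $|Q|,|I|>\alpha p$. But every layer in $I$ is poor for $Q$, contrary to (P4).

So $\Gamma_F$ has a perfect matching. For $(b,h)\in F$, let $\sigma_a(b)$ be the layer matched to this piece. In that layer, the color of $a$ appears nowhere else on $h$, by \eqref{eq:kernel}, and nowhere on $N(b)\setminus h$, by the definition of $\Gamma_F$. Thus $\sigma_a$ is a bijection from $N(a)$ to $[\Delta]$ that satisfies \eqref{eq:goal}. Hence $\chi'_s(G)\le r\Delta$, and Theorem~\ref{thm:exact} is proved.\qed

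\end{document}
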